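# Lounici's sup-norm bound by clipping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lounici (2008) proved that, under mutual coherence, all Lasso and Dantzig solutions lie within O(σ√(log M/n)) of the true vector in the sup-norm. We give a shorter proof of the full theorem. For the Lasso, we show that clipping a vector to a box around the truth strictly lowers the objective, unless the vector is already in the box. This one comparison replaces the subgradient conditions, the cone condition and the invertibility of the Gram matrix on the cone. It also gives a smaller constant. For the Dantzig selector we keep the known three-line argument.

## 1. The theorem

Let Y = Xθ\* + W, where X is a deterministic n × M matrix, M ≥ 2, and the support S of θ\* has at most s elements. Write |·|ₚ for the ℓₚ norm, and v_J for the vector v with its coordinates outside J set to zero. Put

$$
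\Psi=\tfrac1n X^TX,\qquad z=\tfrac1n X^TW,\qquad
G(\theta)=\tfrac1n X^T(X\theta-Y)=\Psi(\theta-\theta^*)-z .
$$

Throughout, we assume that

$$
\Psi_{jj}=1\ \text{ for all } j,\qquad |\Psi_{ij}|\le\mu\ \text{ for all } i\ne j .
$$

Fix r > 0. A *Lasso solution* is any minimizer of

$$
\Phi(\theta)=\tfrac1n|Y-X\theta|_2^2+2r|\theta|_1 .
$$

A *Dantzig solution* is any minimizer of $|\theta|_1$ subject to $|G(\theta)|_\infty\le r$. Neither is assumed to be unique.

**Theorem 1** (Lounici [1, Theorem 1]). *Let c₀ = 3 for the Lasso and c₀ = 1 for the Dantzig selector. Let W₁, …, Wₙ be i.i.d. N(0, σ²), and let*

$$
\mu=\frac1{\alpha(1+2c_0)s},\quad \alpha>1,\qquad r=A\sigma\sqrt{\frac{\log M}{n}},\quad A>2\sqrt2 .
$$

*With probability at least $1-M^{1-A^2/8}$, every solution $\hat\theta$ satisfies*

$$
|\hat\theta-\theta^*|_\infty\le c_2r,\qquad
c_2=\frac32\left(1+\frac{(1+c_0)^2}{(1+2c_0)(\alpha-1)}\right).
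$$

We deduce it from a stronger deterministic statement.

**Theorem 2.** *Suppose that $|z|_\infty\le r/2$.*

*(a) If sμ < 1/4, every Lasso solution vanishes outside S and satisfies*

$$|\hat\theta-\theta^*|_\infty\le \frac{3r}{2(1-s\mu)} .$$

*(b) If sμ < 1/2, every Dantzig solution satisfies*

$$|\hat\theta-\theta^*|_\infty\le \frac{3r}{2(1-2s\mu)} .$$

Section 3 proves both theorems and uses no outside result.

## 2. Previous proofs and what is new

Write $\Delta=\hat\theta-\theta^*$.

**The original proof.** Following Candès and Tao [2] and Bickel, Ritov and Tsybakov [3], Lounici starts from two facts.

1. $|\Psi\Delta|_\infty\le 3r/2$. For the Lasso this comes from the subgradient optimality conditions.
2. The cone condition $|\Delta_{S^c}|_1\le c_0|\Delta_S|_1$. This comes from comparing the objective at $\hat\theta$ and at θ\*.

He then proves a restricted eigenvalue inequality, deduces a bound on $|\Delta|_1$, and converts it into a sup-norm bound.

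**The simplest proof I know of.** The restricted eigenvalue can be replaced by the cone invertibility factor of Ye and Zhang [4], or the sensitivity of Gautier and Tsybakov [5]. One keeps facts 1 and 2 and adds a third.

3. On the cone, $|\Psi\Delta|_\infty\ge(1-(1+c_0)s\mu)\,|\Delta|_\infty$.

For c₀ = 1, this inequality and the resulting improvement of [1] appear in Rosenbaum and Tsybakov [6, Section 2 and Theorem 2(iii)], who credit the inequality to [5]. Chichignoud, Lederer and Wainwright [7, Section 2.3] follow this route for the Lasso. Facts 1–3 give Theorem 1 in full, so this *sensitivity proof* is the benchmark here.

**The witness proof.** For the Lasso one can instead solve the problem restricted to S, bound the inverse of the Gram matrix on S, and verify strict subgradient conditions outside S. See Fuchs [8], Tropp [9], Wainwright [10], and Ben-Haim, Eldar and Elad [11]. This takes more work, but it also shows that the solution vanishes outside S.

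**What is new.** The contribution is the proof of Theorem 2(a), which to my knowledge has not appeared before. It uses none of facts 1–3.

The sensitivity proof uses the optimality of the Lasso twice, for facts 1 and 2, and needs fact 3 to combine them. Our proof uses optimality once, in the form $\Phi(\hat\theta)\le\Phi(\bar\theta)$ for one explicit vector $\bar\theta$. The computation is an expansion of a square, like the one that gives fact 2, but with this competitor it gives the final bound directly.

| For the Lasso | Original proof | Sensitivity proof | This proof |
|---|---|---|---|
| Comparison of two objective values | yes | yes | yes |
| Subgradient conditions | yes | yes | no |
| Cone condition | yes | yes | no |
| Lower bound for Ψ on the cone | in ℓ₂ | in sup-norm | no |
| Bound obtained, in units of 3r/2 | 1 + 16/(7α−7) | 1 + 4/(7α−4) | 1 + 1/(7α−1) |
| Shows that $\hat\theta$ vanishes outside S | no | no | yes |

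The whole simplification is on the Lasso side. The proof of Theorem 2(b) is the argument of [5, 6], included for completeness. I also claim no priority for the conclusion of Theorem 2(a), which the witness method can reach. The condition sμ < 1/4 appears in Li and Chen [12], for an ℓ₂ bound.

Two older ideas lie behind the proof. Comparing a minimizer with its truncation is a classical way to prove maximum principles, associated with Stampacchia [13]. Treating the off-diagonal part of Ψ as extra noise that stays below the threshold is familiar from the analysis of iterative thresholding, as in Maleki [14].

## 3. The proof

Assume $|z|_\infty\le r/2$. Every entry of Ψ − I has absolute value at most μ. So, for every v ∈ ℝᴹ,

$$
|G(\theta^*+v)-v|_\infty=|(\Psi-I)v-z|_\infty\le \mu|v|_1+\tfrac r2 . \tag{1}
$$

### Proof of Theorem 2(a)

Let θ ∈ ℝᴹ and 0 < t ≤ 2r. Clip the error θ − θ\* to [−t, t] on S, and to 0 outside S:

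$$
v_j=\begin{cases}\max\{-t,\min\{t,\theta_j-\theta_j^*\}\},& j\in S,\\ 0,& j\notin S,\end{cases}
\qquad \bar\theta=\theta^*+v,\qquad u=\theta-\bar\theta .
$$

Then $|v|_1\le st$, and for every j,

$$
u_jv_j+r\big(|\theta_j|-|\bar\theta_j|\big)\ge (t-r)|u_j| . \tag{2}
$$

Indeed, on S we have $u_jv_j=t|u_j|$ and $|\theta_j|-|\bar\theta_j|\ge-|u_j|$. Outside S the left side equals $r|u_j|$, and r ≥ t − r.

Expand the square in Φ around $\bar\theta$ and drop the term $|Xu|_2^2/n\ge0$. Then apply (1) and (2):

$$
\begin{aligned}
\tfrac12\big(\Phi(\theta)-\Phi(\bar\theta)\big)
&\ge u^TG(\bar\theta)+r\big(|\theta|_1-|\bar\theta|_1\big)\\
&\ge u^Tv+r\big(|\theta|_1-|\bar\theta|_1\big)-\big(s\mu t+\tfrac r2\big)|u|_1\\
&\ge \big((1-s\mu)t-\tfrac32r\big)\,|u|_1 .
\end{aligned} \tag{3}
$$

Let t₀ = 3r/(2(1 − sμ)). Since sμ < 1/4, we have t₀ < 2r. For every t in (t₀, 2r], the last coefficient in (3) is positive. If θ minimizes Φ, the left side is at most 0, so u = 0. Thus θ vanishes outside S, and $|\theta-\theta^*|_\infty\le t$ for every such t. Hence $|\theta-\theta^*|_\infty\le t_0$. ∎

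### Proof of Theorem 2(b)

Since G(θ\*) = −z, the vector θ\* is feasible, so $|\hat\theta|_1\le|\theta^*|_1$. With $\Delta=\hat\theta-\theta^*$, this gives

$$|\Delta_{S^c}|_1\le|\theta^*|_1-|\hat\theta_S|_1\le|\Delta_S|_1 ,$$

and therefore $|\Delta|_1\le2s|\Delta|_\infty$. By (1) and $|G(\hat\theta)|_\infty\le r$,

$$
|\Delta|_\infty\le\tfrac32r+2s\mu|\Delta|_\infty .
$$

Rearranging gives the claim. ∎

### Proof of Theorem 1

Let N be standard normal with density φ. For x ≥ 0,

$$
\mathbb P(|N|>x)=2\int_0^\infty\varphi(x+y)\,dy\le 2e^{-x^2/2}\int_0^\infty\varphi(y)\,dy=e^{-x^2/2}.
$$

Each zⱼ is N(0, σ²/n), so the union bound gives

$$
\mathbb P(|z|_\infty>r/2)\le Me^{-nr^2/(8\sigma^2)}=M^{1-A^2/8}.
$$

Outside this event, Theorem 2 applies to all solutions at once. It remains to compare constants. For the Lasso, sμ = 1/(7α) < 1/4 and

$$
\frac1{1-s\mu}=1+\frac1{7\alpha-1}<1+\frac{16}{7(\alpha-1)}=\frac23c_2 .
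$$

For the Dantzig selector, sμ = 1/(3α) < 1/2 and

$$
\frac1{1-2s\mu}=1+\frac2{3\alpha-2}<1+\frac4{3(\alpha-1)}=\frac23c_2 .
$$

This proves the theorem. ∎

The Lasso constant obtained here is below 7/4 for every α > 1, whereas c₂ → ∞ as α ↓ 1.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1 Why the competitor matters

The usual comparison Φ(θ) ≤ Φ(θ\*) cannot give the theorem by itself. Take Ψ = I, W = 0 and |S| = s, with $\theta_j^*>(1+\sqrt s)r$ on S. For some k ∈ S, let $\Delta=-r\mathbf 1_S-r\sqrt s\,e_k$. Then

$$
\Phi(\theta^*+\Delta)-\Phi(\theta^*)=|\Delta+r\mathbf 1_S|_2^2-sr^2=0,
\qquad |\Delta|_\infty=(1+\sqrt s)r .
$$

Fact 1 of Section 2 is not enough by itself either, since it is unchanged when a vector in the kernel of X is added to Δ. So neither use of optimality can simply be deleted from the sensitivity proof. Replacing θ\* by the clipped vector is what makes one use sufficient.

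### 4.2 Approximate minimizers

Inequality (3) holds for every θ, so it also covers vectors that satisfy no optimality condition.

**Corollary 3.** *Suppose that $|z|_\infty\le r/2$ and sμ < 1/4. Then every θ ∈ ℝᴹ satisfies*

$$
\sum_{j\in S}\big(|\theta_j-\theta_j^*|-2r\big)_+ +\sum_{j\notin S}|\theta_j|
\le\frac{\Phi(\theta)-\min\Phi}{(1-4s\mu)\,r}.
$$

*Proof.* Take t = 2r in (3) and use $\Phi(\bar\theta)\ge\min\Phi$. The left side above is $|u|_1$. ∎

### 4.3 The exact deterministic constant

Under the hypotheses of Theorem 2(a), the same proof gives the bound

$$t_1=\frac{3r}{2(1-(s-1)\mu)} .$$

Indeed, for j ∈ S the sum $((\Psi-I)v)_j$ has at most s − 1 nonzero terms. Keeping the two kinds of coordinates separate in (2) and (3) gives

$$
\tfrac12\big(\Phi(\theta)-\Phi(\bar\theta)\big)\ge
\big((1-(s-1)\mu)t-\tfrac32r\big)|u_S|_1+\big(\tfrac r2-s\mu t\big)|u_{S^c}|_1 .
$$

Both coefficients are positive for t₁ < t ≤ 2r, and we conclude as before.

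The bound t₁ is attained. Take n = M = s and Ψ = (1 + μ)I − μ**11**ᵀ, which is positive definite. Let $X=\sqrt n\,\Psi^{1/2}$ and θ\* = 3r**1**, and choose W so that z = −(r/2)**1**. The vector $\hat\theta=\theta^*-t_1\mathbf 1$ has positive entries, and $G(\hat\theta)=-r\mathbf 1$. Expanding the square around $\hat\theta$ gives, for every θ,

$$
\tfrac12\big(\Phi(\theta)-\Phi(\hat\theta)\big)\ge r\sum_j(|\theta_j|-\theta_j)\ge0 .
$$

So $\hat\theta$ is a Lasso solution whose error is exactly t₁.

### 4.4 The other two theorems of [1]

These follow as in [1].

*Sign concentration.* Suppose that $\min_{j\in S}|\theta_j^*|>2c_2r$, and work on the event of Theorem 1. Outside S we have $|\hat\theta_j|\le c_2r$. On S we have $|\hat\theta_j|>c_2r$, and $\hat\theta_j$ has the sign of $\theta_j^*$. So, for every solution, setting the coordinates with $|\hat\theta_j|\le c_2r$ to zero recovers the sign vector of θ\*.

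*Noise with finite variance.* Suppose that the Wᵢ are independent and centered with variance at most σ², that M ≥ 3, and that $n^{-1}\sum_i\max_jX_{ij}^2\le c'$. Nemirovski's inequality [15, Lemma 5.2.2] states that independent, centered, square-integrable vectors Vᵢ in ℝᴹ satisfy

$$\mathbb E\Big|\sum_iV_i\Big|_\infty^2\le C\log M\sum_i\mathbb E|V_i|_\infty^2$$

with an absolute constant C. Applied to $V_i=(X_{ij}W_i/n)_j$, it gives $\mathbb E|z|_\infty^2\le Cc'\sigma^2(\log M)/n$. For $r=\sigma\sqrt{(\log M)^{1+\delta}/n}$ with δ > 0, Markov's inequality then gives

$$\mathbb P(|z|_\infty>r/2)\le4Cc'(\log M)^{-\delta}.$$

Outside this event, with μ as in Theorem 1, Theorem 2 again yields the bound c₂r.
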